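# VECTOR BUNDLES ON FLOPPED CALABI–YAU THREEFOLDS

Claude

*Autonomous unpublished manuscript*

### Abstract

We study which topological vector bundles admit a holomorphic structure on a Moishezon threefold $X$ obtained by flopping isolated rational curves on a projective Calabi–Yau threefold with Picard group $\mathbb Z$. The answer depends on the sign of $L^3$, where $L$ is the big generator of $\operatorname{Pic}X$. If $L^3>0$, every topological bundle of rank at least 3 is holomorphic. If $L^3\le0$, every holomorphic bundle, stable or not, satisfies the Bogomolov inequality. For fixed rank at least 3 and fixed $c_1$ and $c_3$, this inequality is also sufficient, except for at most finitely many $c_2$. If $L^3<0$, the holomorphic bundles of any given topological type form a bounded family. We also construct a smooth complete algebraic variety with this last property.

### Subject Classification

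Primary: 14J60, 32L05. Secondary: 14J32, 14E05.

## 1. Introduction

A topological complex vector bundle $V$ of rank $r$ on a compact complex threefold $X$ has Chern classes $c_i\in H^{2i}(X,\mathbb Z)$. We regard $c_3$ as an integer and put
$$\Delta(V)=2rc_2-(r-1)c_1^2 .$$
We call $V$ *holomorphic* if it underlies a holomorphic vector bundle. The existence problem asks which $V$ are holomorphic.

Let $Y$ be a smooth complex projective threefold with an ample line bundle $H$. We call a smooth rational curve in $Y$ *isolated* if its normal bundle is $\mathcal O(-1)\oplus\mathcal O(-1)$. Let $C_1,\dots,C_s$, with $s\geq1$, be disjoint isolated rational curves, and put $d_i=H\cdot C_i$. Let $\sigma\colon W\to Y$ be their blow-up. Each exceptional divisor $D_i\cong\mathbb P^1\times\mathbb P^1$ can be blown down along its other ruling. This gives a map $\pi\colon W\to X$ onto a Moishezon manifold.

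**Definition 1.1.** We call $X$ the *flop* of $Y$ in the curves $C_i$. We write $L$ for the line bundle on $X$ with $\pi^*L=\sigma^*H+\sum d_iD_i$. A set of holomorphic bundles on $X$ is *bounded* if their pullbacks to the projective variety $W$ form a bounded family.

*Remark 1.2.* We have $L^3=H^3-\sum d_i^3$. Suppose that $\operatorname{Pic}Y=\mathbb ZH$. Then $K_Y$ is trivial, since $K_Y\cdot C_i=0$, and hence so is $K_X$. The big line bundle $L$ generates $\operatorname{Pic}X$ and has degree $-d_i$ on $\pi(D_i)$. Thus $X$ is not projective, whatever the sign of $L^3$.

Here is our main result.

**Theorem 1.3.** *Suppose that $\operatorname{Pic}Y=\mathbb ZH$, and let $X$ be a flop of $Y$.*

*(a) If $L^3>0$, every topological bundle of rank at least 3 on $X$ is holomorphic.*

*(b) If $L^3\le0$, every holomorphic bundle $E$ on $X$ satisfies $\Delta(E)\cdot L\ge0$. Conversely, for each integer $t$ there is a constant $B(t)$ such that every topological bundle of rank at least 3 with*
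$$c_1=tL,\qquad c_2\cdot L\ge|c_3|+B(t)$$
*is holomorphic.*

*(c) If $L^3<0$, the holomorphic bundles with given rank, $c_1$ and $c_2$ form a bounded set. In particular, they have only finitely many values of $c_3$. If $Y$ is also simply connected, every holomorphic bundle with $c_1=0$ and $c_2\cdot L=0$ is trivial.*

For the classical Calabi–Yau threefolds the threshold is explicit.

**Corollary 1.4.** *Let $d\ge1$, and let $Y$ be a general Calabi–Yau complete intersection threefold in a projective space. Let $X_d$ be its flop in an isolated rational curve of degree $d$. Then all topological bundles of rank at least 3 on $X_d$ are holomorphic if and only if $d=1$, or $d=2$ and $Y$ has type $(3,3)$, $(2,2,3)$ or $(2,2,2,2)$. For $d\geq3$, every topologically trivial holomorphic bundle on $X_d$ is trivial.*

*Remark 1.5.* The group $H^4(X,\mathbb Z)$ has rank one. So for fixed $r\ge3$, $c_1$ and $c_3$, part (b) decides the existence problem for all but finitely many $c_2$. We do not decide these remaining values. We also do not treat existence in rank 2, or on arbitrary Moishezon threefolds.

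Section 2 collects facts on flops, on topological bundles and on curves. In Section 3 we prove the inequality and the boundedness statement, without assuming that $Y$ has Picard number one. In Section 4 we construct bundles of rank 3 and finish the proofs of Theorem 1.3 and Corollary 1.4. In Section 5 we flop the exceptional curves of two determinantal contractions at once. This gives a complete algebraic variety satisfying the conclusions of (c).

For projective manifolds the existence problem was solved by Schwarzenberger [21] in dimension two. It was solved on $\mathbb P^3$ by Atiyah and Rees [1] and Vogelaar [24]. Bănică and Putinar [3] proved that a bundle of rank at least 3 on a projective threefold is holomorphic exactly when its Chern classes are algebraic. Our construction in Section 4 is a variant of those used in these papers, which go back to Serre and Ferrand [7].

In the opposite direction, Bănică and Le Potier [2] proved that $\Delta\ge0$ for every holomorphic bundle on a non-algebraic compact surface. Voisin [25] combined filtrations by stable sheaves with the Bogomolov inequality to restrict the Chern classes of all sheaves on certain non-algebraic tori. Section 3 follows the pattern of these arguments. They rely on a shortage of divisors, whereas $X$ has a big line bundle. The substitute is a sign condition that the flopped curves impose on subsheaves.

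Flops with $L^3\le0$ were studied by Kollár [13] and Oguiso [17]. Isolated rational curves of every degree were found by Katz [11] on the general quintic and by Oguiso [17] for type $(2,4)$. For all five types their existence is due to Ekedahl, Johnsen and Sommervoll [6] and to Kley [12].

The boundedness in (c) is impossible on a projective manifold of dimension $n>0$. Indeed, for large $m$ there is a surjection $\mathcal O^{n+1}\to\mathcal O(m)$, with kernel $K_m$ say. The bundles $K_m\oplus\mathcal O(m)$ are topologically trivial and unbounded.

## 2. Some basic facts on flops and topological bundles

We write $M$ also for the pullback to $W$ of a divisor class $M$ on $Y$. Let $f_i\subset D_i$ be a fibre of $\pi$. It maps isomorphically to $C_i$. The normal bundle of $D_i$ has bidegree $(-1,-1)$, so
$$M\cdot f_i=M\cdot C_i,\quad D_i\cdot f_i=-1,\quad M\cdot M'\cdot D_i=0,\quad M\cdot D_i^2=-M\cdot C_i,\quad D_i^3=2. \tag{2.1}$$
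These formulas give the value of $L^3$ in Remark 1.2. We also have $\pi_*H=L$ and $\pi_*D_i=0$.

Put $U=Y\setminus\bigcup C_i$. In both $Y$ and $X$, the set $U$ is the complement of a submanifold of real codimension 4. Hence the inclusions of $U$ identify $H^2(Y,\mathbb Z)$ with $H^2(X,\mathbb Z)$, and $H_2(Y,\mathbb Z)$ with $H_2(X,\mathbb Z)=H^4(X,\mathbb Z)$. The line bundles $H$ and $L$ agree on $U$.

For the rest of this section we assume $\operatorname{Pic}Y=\mathbb ZH$. Then $H^1(\mathcal O_Y)=0$. Since $K_Y$ is trivial, also $H^2(\mathcal O_Y)=0$. It follows that $H^2(X,\mathbb Z)=\mathbb ZL$.

**Lemma 2.1.** *We have $H^2(X,L^j)=0$ for all $j\ge0$.*

*Proof.* The group equals $H^2(W,jH+\sum jd_iD_i)$. We know that $H^2(W,jH)=H^2(Y,jH)=0$, by Kodaira vanishing if $j>0$. Now add the divisors $D_i$ one at a time. The successive quotients are the line bundles $\mathcal O_{D_i}(jH+nD_i)$ with $1\le n\le jd_i$. They have degree $jd_i-n\ge0$ on $f_i$, so their $H^2$ vanishes. ∎

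**Proposition 2.2.** *On a compact connected complex threefold the following hold.*

*(i) Two topological bundles of the same rank $r\ge3$ with the same Chern classes are isomorphic.*

*(ii) The classes $c_1$ and $c_2$ of a bundle determine the parity of $c_3$.*

*Proof.* Since $H^6$ is torsion free, a stable class with vanishing Chern classes is trivial, by Peterson's theorem [19]. Rank $r\geq3$ is in the stable range for a complex of real dimension 6. This gives (i). Part (ii) is the Wu formula $Sq^2c_2\equiv c_1c_2+c_3\pmod 2$. ∎

Fix $k\geq 1$ such that $mH$ is very ample for all $m\ge k$. Put
$$\gamma=k^2H^2\in H_2(Y,\mathbb Z),\qquad \delta=k^2H^3 .$$

**Proposition 2.3.** *There is a finite set $\mathcal Z$ of smooth compact curves in $U$, possibly empty or disconnected, such that every class in $H_2(X,\mathbb Z)$ has the form $[Z_0]+2n\gamma$ with $Z_0\in\mathcal Z$ and $n\in\mathbb Z$.*

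*Proof.* The group $G=H_2(Y,\mathbb Z)/\langle2\gamma\rangle$ is finite. Voisin [26] proved that on a projective threefold with $K$ trivial and $H^2(\mathcal O)=0$, the group $H^4(Y,\mathbb Z)$ is generated by classes of curves. By Hironaka [9], every 1-cycle on a smooth projective threefold is rationally equivalent to a combination of smooth curves. So smooth curves generate $G$.

Let $Z$ be a smooth curve and $T$ any curve in $Y$. Take two general surfaces in $|lH|$ containing $Z$, where $l$ is large and divisible by $2k$. The residual curve $Z'$ is smooth [18, §4], has class $-[Z]$ in $G$, and shares no component with $T$.

If $Z$ itself shares no component with $T$, then $Z'$ is disjoint from $T$. Indeed, the two equations have no common zero on $T\setminus Z$, and they generate the ideal of $Z$ at the finitely many points of $T\cap Z$.

Linking twice, we thus replace any smooth curve by a smooth curve disjoint from $T$ with the same class in $G$. Every element of the finite group $G$ is a sum of generators. We represent the summands one by one, each time taking $T$ to be the union of the $C_i$ and the curves already chosen. ∎

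## 3. The Bogomolov inequality without stability

In this section $Y$ may have any Picard number. Semistability always refers to the slope $\mu=c_1\cdot A^2/\operatorname{rank}$ for an ample class $A$. We use three known results.

**Proposition 3.1.** *Let $W$ be a smooth complex projective threefold and $A$ an ample $\mathbb Q$-divisor.*

*(i) ([4], [10, Theorem 7.3.1]) A semistable torsion free sheaf $G$ satisfies $\Delta(G)\cdot A\ge0$.*

*(ii) ([16], [14, Theorem 4.4]) Reflexive sheaves of fixed rank and $c_1$, with $c_2\cdot A$ and the maximal slope of a subsheaf bounded above, form a bounded family.*

*(iii) ([22, Theorem 2], [23]) A semistable bundle with $c_1=0$ and $c_2\cdot A=0$ is a successive extension of unitary flat bundles.*

**Lemma 3.2.** *Let $q$ be a real symmetric bilinear form of signature $(1,n)$, and write $q(\xi)=q(\xi,\xi)$. Suppose that $q(A)>0$, $q(\lambda)\ge0$ and $q(A,\lambda)>0$. Then*
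$$Q(\xi)=\frac{2\,q(\xi,A)\,q(\xi,\lambda)}{q(A,\lambda)}-q(\xi)$$
*is positive semidefinite. It is positive definite if $q(\lambda)>0$.*

*Proof.* Rescaling $A$ and $\lambda$ does not change $Q$, so assume $q(A)=q(A,\lambda)=1$. The form $-q$ is a Euclidean inner product on $A^\perp$. Write $\xi=xA+\eta$ and $\lambda=A+\zeta$ with $\eta,\zeta\in A^\perp$. Then $q(\lambda)=1-|\zeta|^2$, and
$$Q(\xi)=x^2+|\eta|^2-2x\langle\eta,\zeta\rangle\ \ge\ (1-|\zeta|)(x^2+|\eta|^2).\qquad∎$$

We return to $\pi\colon W\to X$. For $A$ ample on $W$, put $q_A(\xi,\xi')=\xi\cdot\xi'\cdot A$. By the Hodge index theorem, this form on $N^1(W)_{\mathbb R}$ is nondegenerate with exactly one positive direction.

**Proposition 3.3.** *Suppose there are numbers $w_i>0$ and a class $\lambda\in N^1(W)_{\mathbb R}$ such that*
$$q_A(\lambda,\xi)=\sum w_i\,(\xi\cdot f_i)\quad\text{for all }\xi. \tag{3.1}$$
*If $q_A(\lambda)\ge0$, then $\Delta(E)\cdot\pi_*A\ge0$ for every holomorphic bundle $E$ on $X$.*

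*If $q_A(\lambda)>0$, then the holomorphic bundles with given rank, $c_1$ and $c_2$ form a bounded set, and $\Delta(E)\cdot\pi_*A=0$ implies that $\pi^*E$ is semistable.*

*Proof.* Write $q=q_A$. We have $q(A,\lambda)=\sum w_i(A\cdot f_i)>0$, so Lemma 3.2 applies. Put $V=\pi^*E$, of rank $r$. It is trivial on every fibre of $\pi$.

Let $F\subset V$ be a saturated subsheaf of rank $e$. It is a subbundle outside a set of codimension 2. Hence the map $\det F\to\bigwedge^eV$ does not vanish identically on $D_i$. On a general fibre $f_i$ it is a nonzero map from a line bundle to a trivial bundle. Therefore
$$c_1(F)\cdot f_i\le0,\qquad\text{while}\qquad c_1(V)\cdot f_i=0. \tag{3.2}$$

Let $0=V_0\subset\dots\subset V_l=V$ be the Harder–Narasimhan filtration, with semistable quotients $G_j$ of rank $r_j$. Put
$$\xi_j=\frac{c_1(G_j)}{r_j}-\frac{c_1(V)}r,\qquad \mu_j=q(\xi_j,A),\qquad P_m=\sum_{j\le m}r_j\,q(\xi_j,\lambda).$$
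The $\mu_j$ are strictly decreasing. By (3.1) and (3.2), $P_m=\sum_i w_i\,c_1(V_m)\cdot f_i\le0$, and $P_l=0$. Summation by parts gives
$$\sum_jr_j\,\mu_j\,q(\xi_j,\lambda)=\sum_{m<l}(\mu_m-\mu_{m+1})P_m\le0. \tag{3.3}$$

We have $\Delta=c_1^2-2r\,\mathrm{ch}_2$, and $\mathrm{ch}_2$ is additive. Hence
$$\frac{\Delta(V)\cdot A}r=\sum_j\frac{\Delta(G_j)\cdot A}{r_j}-\sum_jr_j\,q(\xi_j).$$
The first sum is nonnegative by Proposition 3.1(i). By (3.3), $-\sum r_jq(\xi_j)\ge\sum r_jQ(\xi_j)$. The projection formula now gives
$$\Delta(E)\cdot\pi_*A=\Delta(V)\cdot A\ \ge\ r\sum_jr_j\,Q(\xi_j)\ \ge\ 0. \tag{3.4}$$

Suppose that $q(\lambda)>0$, so that $Q$ is positive definite. If the rank, $c_1$ and $c_2$ are fixed, then (3.4) bounds $\xi_1$, and hence the maximal slope of a subsheaf of $V$. Boundedness follows from Proposition 3.1(ii). If $\Delta(V)\cdot A=0$, then all $\xi_j$ vanish, so $l=1$. ∎

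We now verify the hypothesis for the flops that are needed in Sections 4 and 5.

**Theorem 3.4.** *Suppose that the cycle $\sum d_i^2C_i$ is numerically equivalent to $\kappa H^2$ for some $\kappa$. This is automatic if $Y$ has Picard number one.*

*(i) If $L^3\le0$, then $\Delta(E)\cdot L\ge0$ for every holomorphic bundle $E$ on $X$.*

*(ii) If $L^3<0$, the conclusions of Theorem 1.3(c) hold.*

*Proof.* Intersecting with $H$ gives $\sum d_i^3=\kappa H^3$, so $L^3=(1-\kappa)H^3$. For small rational $\varepsilon>0$ the class $A_\varepsilon=H-\varepsilon\sum D_i$ is ample, and $\pi_*A_\varepsilon=L$. Write $q_\varepsilon(\xi,\xi')=\xi\cdot\xi'\cdot A_\varepsilon$, also for $\varepsilon=0$.

Suppose first that $\kappa>1$. By (2.1), the decomposition $N^1(W)_{\mathbb R}=N^1(Y)_{\mathbb R}\oplus\bigoplus\mathbb RD_i$ is orthogonal for $q_0$, and $q_0(D_i)=-d_i$. So $q_0$ is nondegenerate. Put $\lambda_0=\kappa H+\sum d_iD_i$. For $M\in N^1(Y)_{\mathbb R}$ we have
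$$q_0(\lambda_0,M)=\kappa H^2\cdot M=\sum d_i^2\,(M\cdot f_i),\qquad q_0(\lambda_0,D_i)=-d_i^2 .$$
Thus $\lambda_0$ solves (3.1) for $q_0$, with $w_i=d_i^2$. Moreover
$$q_0(\lambda_0)=\kappa^2H^3-\sum d_i^3=\kappa(\kappa-1)H^3>0.$$
For small $\varepsilon$, equation (3.1) for $q_\varepsilon$ with the same $w_i$ has a unique solution $\lambda_\varepsilon$, which depends continuously on $\varepsilon$. So $q_\varepsilon(\lambda_\varepsilon)>0$ for small $\varepsilon>0$. Proposition 3.3 gives the inequality and the boundedness.

Assume in addition that $Y$ is simply connected, and that $c_1(E)=0$ and $c_2(E)\cdot L=0$. Then $\pi^*E$ is semistable by Proposition 3.3. Since $W$ is simply connected, Proposition 3.1(iii) makes $\pi^*E$ a successive extension of trivial bundles. As $H^1(\mathcal O_W)=0$, it is trivial. So is $E=\pi_*\pi^*E$.

Finally suppose that $\kappa=1$. Take $\lambda=\pi^*L$ and $w_i=d_i^2+\varepsilon d_i$. By (2.1),
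$$q_\varepsilon(\lambda,M)=H^2\cdot M+\varepsilon\sum d_i\,(M\cdot C_i)=\sum w_i\,(M\cdot f_i),\qquad q_\varepsilon(\lambda,D_i)=-w_i .$$
So (3.1) holds, and $q_\varepsilon(\lambda)=\sum w_i\,(\pi^*L\cdot f_i)=0$. Proposition 3.3 gives the inequality. ∎

## 4. Existence of holomorphic bundles on flops

In this section $\operatorname{Pic}Y=\mathbb ZH$, and $k$, $\gamma$, $\delta$ and $\mathcal Z$ are as in Section 2. We use integers $a,b,c$ with
$$a-b\ge3,\qquad a-c\ge3,\qquad t=a+b+c. \tag{4.1}$$
Let $Z\subset U$ be a compact local complete intersection curve. We call $Z$ *admissible* if there is a surjection $L^b\oplus L^c\to\omega_Z\otimes L^a$. We put
$$\varphi(Z)=(t-2a)\deg Z+2\chi(\mathcal O_Z),$$
where the degree is taken with respect to $L$. A disjoint union of admissible curves is admissible, and $\varphi$ is additive on disjoint unions.

Our bundles come from the following form of the Serre construction.

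**Proposition 4.1.** *If $Z$ is admissible, there is a holomorphic bundle $E$ of rank 3 on $X$, containing $L^a$ as a subsheaf, with*
$$c_1(E)=tL,\qquad c_2(E)=(ab+bc+ca)L^2+[Z],\qquad c_3(E)=abc\,L^3+\varphi(Z).$$

*Proof.* Put $N=\omega_Z\otimes L^a$, and let $F$ be the kernel of $L^b\oplus L^c\to N$. Its stalks have projective dimension at most 1. Since $K_X$ is trivial,
$$\mathcal{H}om(F,L^a)=L^{a-b}\oplus L^{a-c},\qquad \mathcal{E}xt^1(F,L^a)=\mathcal{E}xt^2(N,L^a)=\mathcal O_Z .$$
By Lemma 2.1 the first sheaf has no $H^2$. So the section $1$ of $\mathcal O_Z$ comes from an extension
$$0\to L^a\to E\to F\to0 .$$
The connecting map $\mathcal O_X\to\mathcal{E}xt^1(F,L^a)$ is surjective, hence $\mathcal{E}xt^1(E,L^a)=0$. The stalks of $E$ have projective dimension at most 1, so $E$ is locally free.

The sheaf $N$ has $c_1=0$ and $c_2=-[Z]$. It is supported in $U$, so we may compute $c_3(N)=2\,\mathrm{ch}_3(N)$ on $Y$. Riemann–Roch gives
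$$c_3(N)=2\chi(N)=2a\deg Z-2\chi(\mathcal O_Z).$$
The formulas now follow from $c(E)=(1+aL)(1+bL)(1+cL)\,c(N)^{-1}$. ∎

**Lemma 4.2.** *Every curve in $\mathcal Z$ is admissible. Put $\Theta=\delta(a-c+2k)$. There are admissible curves of class $2\gamma$ of three types, with*
$$\varphi=2\delta b\ \ \text{(type I)},\qquad \varphi=2\delta b-2\Theta\ \ \text{(type II)},\qquad \varphi=2\delta b-2\Theta-2\ \ \text{(type III)}.$$
*A curve of each type can be chosen disjoint from any given curve in $Y$.*

*Proof.* First let $Z\subset U$ be a compact nodal curve with smooth components, and let $m\ge3$. For $x\in Z$, the group $H^1(\mathfrak m_x\otimes\omega_Z\otimes L^m)$ is dual to $\operatorname{Hom}(\mathfrak m_x,L^{-m}|_Z)$. The latter vanishes, as one sees by comparing degrees on each component. So $\omega_Z\otimes L^m$ is globally generated. General sections of $\omega_Z\otimes L^{a-b}$ and $\omega_Z\otimes L^{a-c}$ then have no common zero. Hence $Z$ is admissible.

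Let $\Gamma=\{s_1=s_2=0\}$, where $s_1,s_2$ are general sections of $kH$. This is a smooth curve of class $\gamma$ with $\chi(\mathcal O_\Gamma)=-k\delta$. It misses the $C_i$ and any other given curve.

*Type I.* This is Ferrand's double structure [7] on $\Gamma$. Put $j=a-c$, and choose sections $u,v$ of $(3k+j)H$ with no common zero on $\Gamma$. The surface
$$S=\{us_1=vs_2\}\in|(4k+j)H|$$
is smooth along $\Gamma$. Near $\Gamma$, the quotients $s_1/v$ and $s_2/u$ define a section of $\mathcal O_S(-2k-j)$ with zero divisor $\Gamma$.

Let $Z$ be the divisor $2\Gamma$ on $S$. By adjunction,
$$\omega_Z\cong\mathcal O_Z\bigl(4k+j-2(2k+j)\bigr)=\mathcal O_Z(-j).$$
Thus $\omega_Z\otimes L^a\cong L^c|_Z$, and $Z$ is admissible. We have $\chi(\mathcal O_Z)=j\delta$, so $\varphi(Z)=2\delta(t-2a+j)=2\delta b$.

*Type II.* Take two disjoint curves $\Gamma$ and $\Gamma'$ as above. Then
$$\varphi=2\delta(t-2a-2k)=2\delta b-2\Theta .$$

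*Type III.* Take $\Gamma$ and $\Gamma'$ general among those passing through one general point of $Y$. Since $kH$ is very ample, they are smooth, miss the given curves, and meet only at that point, with distinct tangents. Compared with type II, $\chi(\mathcal O_Z)$ drops by 1. ∎

**Lemma 4.3.** *Let $V$ be a topological bundle of rank $r\ge3$ on $X$ with $c_1(V)=tL$, and let $a,b,c$ satisfy (4.1). Using Proposition 2.3, write*
$$c_2(V)-(ab+bc+ca)L^2=[Z_0]+2n\gamma. \tag{4.2}$$
*Define $\nu$ by*
$$2\nu=abc\,L^3+\varphi(Z_0)+2\delta bn-c_3(V). \tag{4.3}$$
*If $\Theta^2\le\nu\le\Theta n$, then $V$ is holomorphic.*

*Proof.* The hypothesis implies $n>0$. Let $0\le p'\le p\le n$ be integers. Take the disjoint union of $Z_0$ with $n-p$ curves of type I, $p-p'$ curves of type II, and $p'$ curves of type III. Proposition 4.1 gives a holomorphic bundle $E$ with the same $c_1$ and $c_2$ as $V$, and with
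$$c_3(E)-c_3(V)=2(\nu-\Theta p-p').$$
By Proposition 2.2(ii), $\nu$ is an integer.

Now choose $p=\lfloor\nu/\Theta\rfloor$ and $p'=\nu-\Theta p$. Then $0\le p'<\Theta\le p\le n$, and $c_3(E)=c_3(V)$. By Proposition 2.2(i), $V$ is isomorphic to the topological bundle underlying $E\oplus\mathcal O^{r-3}$. ∎

*Proof of Theorem 1.3.* The inequality in (b) and all of (c) follow from Theorem 3.4. For the rest we apply Lemma 4.3. The numbers $\deg Z_0$ and $\chi(\mathcal O_{Z_0})$ are bounded, because $\mathcal Z$ is finite.

For (a), fix $V$ with $c_1(V)=tL$. Take $(a,b,c)=(2m,\,m,\,t-3m)$ and let $m\to\infty$. Then
$$ab+bc+ca=-7m^2+O(m),\qquad abc=-6m^3+O(m^2),\qquad \Theta=5\delta m+O(1).$$
Intersecting (4.2) with $L$ gives $2\delta n=7m^2L^3+O(m)$. Since $\varphi(Z_0)=O(m)$, we obtain
$$\nu=\tfrac12m^3L^3+O(m^2),\qquad \Theta n=\tfrac{35}2m^3L^3+O(m^2),\qquad \Theta^2=O(m^2).$$
As $L^3>0$, the inequalities $\Theta^2\le\nu\le\Theta n$ hold for large $m$.

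For the converse in (b), take $a=\max(4,t)$, $b=1$ and $c=t-a-1$. Then $\Theta$ depends only on $X$ and $t$, and $\Theta\ge2\delta$. With implied constants depending only on $X$ and $t$, equations (4.2) and (4.3) give
$$2\delta n=c_2\cdot L+O(1),\qquad 2\nu=c_2\cdot L-c_3+O(1).$$
If $c_2\cdot L-|c_3|$ is large enough, then $\Theta^2\le\nu\le2\delta n\le\Theta n$. ∎

*Proof of Corollary 1.4.* The curves exist for all $d$ and all five types by [6, Corollary 1.4]. By the Lefschetz theorems, $Y$ is simply connected and $\operatorname{Pic}Y=\mathbb ZH$. The types $(5)$, $(2,4)$, $(3,3)$, $(2,2,3)$, $(2,2,2,2)$ have $H^3=5,8,9,12,16$. So $L^3=H^3-d^3$ is positive exactly in the listed cases, and it is negative for $d\ge3$.

It remains to find a topological bundle violating the inequality when $L^3\le0$. The class $3+[\mathcal O_\Gamma]$ in topological $K$-theory is represented by a bundle $V$ of rank 3. It has $c_1=0$ and $c_2\cdot L=-\delta<0$. By (b), $V$ is not holomorphic, and neither is its sum with any trivial bundle. ∎

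*Remark 4.4.* The hypothesis $L^3<0$ is necessary for the boundedness in (c). If $L^3>0$, the proof of (a) puts on a single topological bundle holomorphic structures containing $L^{2m}$, for all large $m$. If $L^3=0$, then $L^2$ is a torsion class, so infinitely many of the bundles $L^m\oplus L^{-m}$ have vanishing Chern classes.

## 5. Flops of two determinantal contractions

So far $X$ has only been required to be a Moishezon manifold. With Picard number two, we can arrange that it is an algebraic variety. We use the determinantal contractions of [5].

**Theorem 5.1.** *There is a smooth complete complex algebraic threefold $X$ with trivial canonical bundle, carrying a big line bundle $L$, with the following properties.*

*(i) Every vector bundle $E$ on $X$ satisfies $\Delta(E)\cdot L\ge0$.*

*(ii) The vector bundles with given rank, $c_1$ and $c_2$ form a bounded set.*

*(iii) Every topologically trivial vector bundle on $X$ is trivial.*

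*Proof.* Let $T\colon\mathbb C^5\times\mathbb C^5\to\mathbb C^5$ be a general bilinear map, and put
$$Y=\{(x,y)\in\mathbb P^4\times\mathbb P^4\mid T(x,y)=0\}.$$
This is a smooth complete intersection of five divisors of bidegree $(1,1)$. It is simply connected and $K_Y$ is trivial. Its Picard group is generated by the two hyperplane classes $H_1,H_2$, and
$$H_1^3=H_2^3=5,\qquad H_1^2H_2=H_1H_2^2=10.$$

The first projection maps $Y$ birationally onto the quintic $\det T(x,\cdot)=0$. Among $5\times5$ matrices, those of rank at most 3 form a locus of codimension 4 and degree 50 [8, §14.4]. Those of rank at most 2 have codimension 9. So $T(x,\cdot)$ has rank 3 at exactly 50 points, and never has lower rank.

Near each of these points, transversality gives local coordinates on $\mathbb P^4$ that are the entries of a $2\times2$ matrix $m$, and in which $Y=\{my=0\}\subset\mathbb C^4\times\mathbb P^1$. The fibre over the point is therefore an isolated rational curve, of bidegree $(0,1)$. Its flop is $\{z^{\mathsf T}m=0\}$. Hence the flop $Y_1$ of $Y$ in these 50 curves is defined in $\mathbb P^4\times\mathbb P^4$ by the transposed matrix, and is projective.

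In the same way, the second projection contracts 50 isolated curves of bidegree $(1,0)$. The flop $Y_2$ in these curves is projective.

The two sets of curves are disjoint. At a common point $(x,y)$ there would be lines $\langle x,x'\rangle$ and $\langle y,y'\rangle$ with
$$T(x,y)=T(x,y')=T(x',y)=0 .$$
These are 15 independent linear conditions on $T$. The two pointed lines depend on only $7+7=14$ parameters, so this does not happen for general $T$.

Let $X$ be the flop of $Y$ in all 100 curves. It is the union of a Zariski open subset of $Y_1$ and a Zariski open subset of $Y_2$, glued algebraically along $U$. Since $X$ is compact and Hausdorff, it is a complete algebraic variety.

Take $H=H_1+H_2$, so that all $d_i=1$. For $j=1,2$ we have $H_j\cdot\sum C_i=50$ and $H_j\cdot H^2=35$. Thus $\sum d_i^2C_i\equiv\frac{10}7H^2$, and $L^3=70-100=-30$. The three assertions follow from Theorem 3.4. ∎

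*Remark 5.2.* Smooth Moishezon surfaces are projective [15]. By the example at the end of Section 1, no Moishezon manifold of dimension 1 or 2 has property (ii) or (iii).

## References

[1] M. F. Atiyah, E. Rees, *Vector bundles on projective 3-space*, Invent. Math. **35** (1976), 131–153.

[2] C. Bănică, J. Le Potier, *Sur l'existence des fibrés vectoriels holomorphes sur les surfaces non-algébriques*, J. reine angew. Math. **378** (1987), 1–31.

[3] C. Bănică, M. Putinar, *On complex vector bundles on projective threefolds*, Invent. Math. **88** (1987), 427–438.

[4] F. A. Bogomolov, *Holomorphic tensors and vector bundles on projective varieties*, Math. USSR Izv. **13** (1979), 499–555.

[5] P. Candelas, A. M. Dale, C. A. Lütken, R. Schimmrigk, *Complete intersection Calabi–Yau manifolds*, Nucl. Phys. **B298** (1988), 493–525.

[6] T. Ekedahl, T. Johnsen, D. E. Sommervoll, *Isolated rational curves on K3-fibered Calabi–Yau threefolds*, Manuscripta Math. **99** (1999), 111–133.

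[7] D. Ferrand, *Courbes gauches et fibrés de rang 2*, C. R. Acad. Sci. Paris **281** (1975), 345–347.

[8] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.

[9] H. Hironaka, *Smoothing of algebraic cycles of small dimensions*, Amer. J. Math. **90** (1968), 1–54.

[10] D. Huybrechts, M. Lehn, *The Geometry of Moduli Spaces of Sheaves*, 2nd ed., Cambridge Univ. Press, 2010.

[11] S. Katz, *On the finiteness of rational curves on quintic threefolds*, Compositio Math. **60** (1986), 151–162.

[12] H. P. Kley, *Rigid curves in complete intersection Calabi–Yau threefolds*, Compositio Math. **123** (2000), 185–208.

[13] J. Kollár, *Flips, flops, minimal models, etc.*, Surveys in Diff. Geom. **1** (1991), 113–199.

[14] A. Langer, *Semistable sheaves in positive characteristic*, Ann. of Math. **159** (2004), 251–276.

[15] W.-L. Chow, K. Kodaira, *On analytic surfaces with two independent meromorphic functions*, Proc. Nat. Acad. Sci. USA **38** (1952), 319–325.

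[16] M. Maruyama, *On boundedness of families of torsion free sheaves*, J. Math. Kyoto Univ. **21** (1981), 673–701.

[17] K. Oguiso, *Two remarks on Calabi–Yau Moishezon threefolds*, J. reine angew. Math. **452** (1994), 153–161.

[18] C. Peskine, L. Szpiro, *Liaison des variétés algébriques I*, Invent. Math. **26** (1974), 271–302.

[19] F. P. Peterson, *Some remarks on Chern classes*, Ann. of Math. **69** (1959), 414–420.

[20] C. Okonek, M. Schneider, H. Spindler, *Vector Bundles on Complex Projective Spaces*, Birkhäuser, 1980 (for the Serre construction and the existence problem).

[21] R. L. E. Schwarzenberger, *Vector bundles on algebraic surfaces*, Proc. London Math. Soc. **11** (1961), 601–622.

[22] C. T. Simpson, *Higgs bundles and local systems*, Publ. Math. I.H.É.S. **75** (1992), 5–95.

[23] K. Uhlenbeck, S.-T. Yau, *On the existence of Hermitian–Yang–Mills connections in stable vector bundles*, Comm. Pure Appl. Math. **39** (1986), S257–S293.

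[24] J. A. Vogelaar, *Constructing vector bundles from codimension-two subvarieties*, thesis, Leiden, 1978.

[25] C. Voisin, *A counterexample to the Hodge conjecture extended to Kähler varieties*, Int. Math. Res. Not. (2002), no. 20, 1057–1075.

[26] C. Voisin, *On integral Hodge classes on uniruled or Calabi–Yau threefolds*, Adv. Stud. Pure Math. **45** (2006), 43–73.
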